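\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\n}{\bs n}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bw}{\bs w}
\newcommand{\eps}{\epsilon}
\newcommand{\veps}{\varepsilon}
\newcommand{\tw}{{\tilde\omega}}
\newcommand{\toe}{{\tilde\Omega^\epsilon}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\itd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{div}

\title{Asymptotic stiffness of shell lattice metamaterials\\ by spherical means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convergence theorem of Zhang and Liu: as a periodic shell
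becomes thin, its effective stiffness per unit volume fraction tends to the relaxed membrane
energy of its middle surface. The idea is to average the displacement over the spheres
inscribed in the shell, instead of along its normals. This average commutes exactly with the
strain, and by Archimedes' hat-box theorem it weights all layers of the shell equally, up to
a relative error of the order of the thickness. The hard half of the theorem then follows
from Jensen's inequality. The proof uses no Korn inequality, no weak convergence and no
rescaled equations of elasticity. It applies to every smooth closed middle surface and also
gives a one-sided error bound that is linear in the thickness.
\end{abstract}

\section{Introduction}

Shell lattices built on triply periodic minimal surfaces (TPMS) are remarkably stiff for
their weight. Zhang and Liu~\cite{ZL} explained this through the \emph{asymptotic directional
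stiffness} (ADS), the limit of effective stiffness over volume fraction as the shell becomes
thin. Their main result, the convergence theorem~\cite[Theorem~1]{ZL}, identifies this limit
with a membrane energy on the middle surface. Their upper bound for ADS and the optimality
of TPMS are deduced from it.

The theorem consists of two inequalities. One follows from a test displacement. The other
says that the solid shell cannot be asymptotically softer than the membrane. To prove it, one
must turn an arbitrary displacement of the shell into a displacement of the surface with
essentially no more energy. The customary choice is the average across the thickness. On a
curved shell, the strain of this average depends on the local rotations of the material,
which do not appear in the energy. Controlling them is the main work in the classical method.

We use an average in which the rotations never appear. In a shell of thickness $2\eps$, each
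point of the middle surface is the center of an inscribed sphere of radius $\eps$, and we take
the mean of the displacement over that sphere. These spheres are translates of one another,
so the strain of the mean is the mean of the strain. All that remains is to check that the
spheres cover the shell almost uniformly, which is an area computation in polar coordinates.
This paper contributes the following.
\begin{itemize}
\item A self-contained proof of the convergence theorem, with no assumption on the curvature
or topology of the surface, on its inextensional displacements, or on the regularity of the
limit solution (Sections~\ref{sec:mean} and~\ref{sec:proof}).
\item The estimate $E_\eps/\rho_\eps\ge(1-C\eps)E_A$ between the normalized stiffness and its
limit, with $C$ depending only on the surface.
\end{itemize}
For completeness, we also rederive the upper bound of ADS and the optimality of TPMS
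from~\cite{ZL} (Sections~\ref{sec:upper} and~\ref{sec:tpms}).

\section{Related work}

\paragraph{Asymptotic analysis of shells}
The linear membrane, flexural and generalized membrane models were justified by Ciarlet, Lods
and Miara~\cite{CL1,CLM,CL3}; see also~\cite{Ciarlet}. Their method rescales the shell to a
fixed domain, expands the equations in curvilinear coordinates, proves a Korn inequality with
a constant of order $1/\eps$, and identifies weak limits of the strains and of thickness
averages. Thickness averages and compactness remain the tools of later work on membrane
shells~\cite{CR,Piersanti,Giang}. Zhang and Liu describe their proof as an adaptation of the
lemmas of~\cite{CL1,CL3} to periodic surfaces and cell problems. It appears in their
supplementary material, which we have not consulted, so our comparison rests on that
description. They treat the scalar problem of heat conduction in~\cite{ZLheat}. We use no
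result from these works.

\paragraph{Homogenization of thin structures}
The closest ideas to ours come from homogenization with respect to singular measures,
developed by Bouchitt\'e and Fragal\`a~\cite{BF1,BF2}, Zhikov~\cite{Zhikov}, and Chechkin et
al.~\cite{CJLP}. There a thin structure is represented by a measure and compared with
fattened versions of it. We borrow from this literature the device of fattening by
convolution, which combines well with Jensen's inequality. A usual mollifier, however,
produces a density that tapers off toward the faces, and so does not describe a homogeneous
shell. Our observation is that convolution with the uniform measure on a \emph{sphere}
reproduces the homogeneous shell to leading order, for all directions of the normal at once.
We are not aware of an earlier use of this fact in shell theory. The test displacement for
the other inequality is the standard one of membrane theory; compare~\cite{LDR}.

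\section{Preliminary}

\subsection{Shell lattice}

\paragraph{Construction}
We keep the setting of~\cite{ZL}. The cell $Y=[-1,1]^3$ is identified with the flat torus
$\T^3=\R^3/(2\mathbb Z)^3$, and $\tw$ is a smooth closed surface embedded in $\T^3$. The shell
$\toe$ is the set of points at distance less than $\eps$ from $\tw$. Its volume fraction is
$\rho_\eps=|\toe|/|Y|$.

\paragraph{Notations}
Let $\n$ be a unit normal and $P=I-\n\n^\top$ the tangential projection. The normal need only
be chosen locally, so $\tw$ may be one-sided. A symmetric tensor on $\tw$ is regarded as a
symmetric $3\times3$ matrix $G$ with $G=PGP$, and is called \emph{tangential}. An example is
the second fundamental form $\bs b$, for which $\partial_{\bs\tau}\n=-\bs b\bs\tau$ along
tangent vectors $\bs\tau$ and $\tr\bs b=2H$. We write $e(\bu)=\Sym[\nabla\bu]$ for the strain
of a three-dimensional displacement.

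The membrane strain of $\bs\eta:\tw\to\R^3$ is the tangential tensor with components
\[
\gamma_{\alpha\beta}(\bs\eta)
=\tfrac12(\partial_\alpha\eta_\beta+\partial_\beta\eta_\alpha)
 -\Gamma^\theta_{\alpha\beta}\eta_\theta-b_{\alpha\beta}\eta_3
=\tfrac12(\bs a_\beta\cdot\partial_\alpha\bs\eta+\bs a_\alpha\cdot\partial_\beta\bs\eta).
\]
Here $\bs a_\alpha$ are the coordinate tangent vectors, $\eta_\alpha=\bs\eta\cdot\bs a_\alpha$
and $\eta_3=\bs\eta\cdot\n$. The first expression is the definition used in~\cite{ZL}, and the
second follows from
$\partial_\alpha\bs a_\beta=\Gamma^\theta_{\alpha\beta}\bs a_\theta+b_{\alpha\beta}\n$.
By the chain rule, every smooth field $\bu$ defined near $\tw$ therefore satisfies
\begin{equation}\label{eq:restrict}
\gamma(\bu|_\tw)=P\,e(\bu)\,P\qquad\text{on }\tw .
\end{equation}

\paragraph{Local geometry}
Since $\tw$ is smooth, compact and embedded, there are $\eps_0\in(0,1)$ and $\kappa>0$ with
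the following two standard properties.
\begin{enumerate}
\item[(G1)] $\tilde\Omega^{\eps_0}$ is a tubular neighborhood, with smooth normal coordinates
$x+t\n(x)$, where $x\in\tw$ and $|t|<\eps_0$, and volume element $(1+O(|t|))\itd A\itd t$.
\item[(G2)] For each $p\in\tw$, take Cartesian coordinates with origin $p$ and third axis
$\n(p)$. Then $\tw\cap B(p,\eps_0)$ lies in the graph of a smooth function $h$ on
$\{\xi\in\R^2:|\xi|<\eps_0\}$ with $h(0)=0$ and $|\nabla h(\xi)|\le\kappa|\xi|$.
\end{enumerate}
We always assume $2\eps<\min(\eps_0,1/\kappa)$. By (G1), for each fixed smooth function $f$ on
$\tilde\Omega^{\eps_0}$,
\begin{equation}\label{eq:tube}
\frac1{2\eps}\int_\toe f=\int_\tw f+O(\eps),
\qquad\text{and in particular}\qquad
\frac{|\toe|}{2\eps}=|\tw|+O(\eps).
\end{equation}

\subsection{Effective stiffness}

The base material has Lam\'e coefficients with $\mu>0$ and $3\lambda+2\mu>0$. Its energy
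density
\[
W(M)=M:\mathbf C:M=\lambda(\tr M)^2+2\mu|M|^2
\]
is a positive definite quadratic form on symmetric matrices, and hence convex. The effective
stiffness $E_\eps(\tw;\veps)$ under a constant symmetric macro-strain $\veps$ is the value of
the cell problem:
\begin{equation}\label{eq:cell}
E_\eps(\tw;\veps)=\inf_{\bu\in\bs H^1(\toe)}\frac1{|Y|}\int_\toe W(\veps+e(\bu)).
\end{equation}
Periodicity is built in because $\toe\subset\T^3$. In~\cite{ZL}, $\bu$ is also taken
orthogonal to the rigid motions. These have no strain, so the value is the same. Since $\toe$
has a smooth boundary, restrictions of fields in $C^\infty(\T^3;\R^3)$ are dense in
$\bs H^1(\toe)$, and the infimum may be taken over such fields.

\section{Asymptotic analysis}

\subsection{Convergence theorem}

Put $\lambda_0=2\lambda\mu/(\lambda+2\mu)$. The membrane elastic tensor $\bs A_\tw$ is given on
tangential tensors by
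\[
W_\tw(G):=G:\bs A_\tw:G=\lambda_0(\tr G)^2+2\mu|G|^2 .
\]
It is positive definite, because $\mu>0$ and $\lambda_0+\mu>0$. For a symmetric matrix $M$ we
have $\tr M=\tr(PMP)+\n\cdot M\n$ and $|M|^2=|PMP|^2+2|PM\n|^2+(\n\cdot M\n)^2$. Completing the
square in $\n\cdot M\n$ gives the plane stress identity
\begin{equation}\label{eq:square}
W(M)=W_\tw(PMP)+4\mu|PM\n|^2+(\lambda+2\mu)\,\delta(M)^2\ \ge\ W_\tw(PMP),
\end{equation}
where $\delta(M)=\n\cdot M\n+\frac{\lambda}{\lambda+2\mu}\tr(PMP)$.

Let $e_\tw=P\veps P$, and let $\dot{\bs V}_\#(\tw)$ be the completion of
$\bs H^1(\tw)/\ker\gamma$ in the norm $|\bv|_\tw=(\int_\tw W_\tw(\gamma(\bv)))^{1/2}$. The
following is Theorem~1 of~\cite{ZL}, with the estimate~\eqref{eq:rate} added.

\begin{theorem}\label{thm:main}
There is a unique $\bar\bu\in\dot{\bs V}_\#(\tw)$ such that
\begin{equation}\label{eq:var}
\int_\tw\gamma(\bar\bu):\bs A_\tw:\gamma(\bv)=-\int_\tw e_\tw:\bs A_\tw:\gamma(\bv)
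\qquad\text{for all }\bv\in\dot{\bs V}_\#(\tw).
\end{equation}
The limit $E_A(\tw;\veps):=\lim_{\eps\to0}E_\eps(\tw;\veps)/\rho_\eps$ exists, and
\begin{equation}\label{eq:limit}
E_A(\tw;\veps)=\frac1{|\tw|}\int_\tw
\bigl(e_\tw+\gamma(\bar\bu)\bigr):\bs A_\tw:\bigl(e_\tw+\gamma(\bar\bu)\bigr).
\end{equation}
Moreover, there is a constant $C$, depending only on $\tw$, such that
\begin{equation}\label{eq:rate}
E_\eps(\tw;\veps)/\rho_\eps\ \ge\ (1-C\eps)\,E_A(\tw;\veps).
\end{equation}
\end{theorem}

The proof, given in Section~\ref{sec:proof}, needs one geometric lemma.

\subsection{Spherical means}\label{sec:mean}

For a continuous scalar, vector or matrix field $f$ on $\T^3$, define
\[
S_\eps f(x)=\frac1{4\pi}\int_{|z|=1}f(x+\eps z)\itd A(z).
\]

\begin{lemma}\label{lem:hatbox}
Every continuous function $f\ge0$ on $\T^3$ satisfies
\[
\int_\tw S_\eps f\ \le\ \frac{c_\eps}{2\eps}\int_\toe f,
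\qquad\text{where }c_\eps=\frac{1+\kappa\eps}{1-2\kappa\eps}.
\]
\end{lemma}

\begin{proof}
For $0<r<\eps$, let $K=\{z\in\R^3:r<|z|<\eps\}$. We first prove the area bound
\begin{equation}\label{eq:area}
|\tw\cap(y+K)|\le c_\eps\,\pi(\eps^2-r^2)\qquad\text{for all }y\in\toe .
\end{equation}
Use (G2) at the point $p\in\tw$ nearest to $y$. Then $y=(0,0,t)$ with $|t|<\eps$, and
$y+K\subset B(p,\eps_0)$. In polar coordinates $(s,\theta)$ for $\xi$, the squared distance
from $y$ to the point $(\xi,h(\xi))$ is
\[
q=s^2+(h-t)^2 .
\]
This point lies in $y+K$ exactly when $r^2<q<\eps^2$, which forces $s<\eps$. For $0<s<\eps$ we
have $|\nabla h|\le\kappa s$ and $|h-t|\le\kappa\eps^2/2+\eps\le2\eps$, so
\[
\partial_sq=2s+2(h-t)\,\partial_sh\ \ge\ 2s(1-2\kappa\eps)>0 .
\]
The area element of the graph thus satisfies
\[
\sqrt{1+|\nabla h|^2}\;s\itd s\itd\theta
\ \le\ (1+\kappa\eps)\,s\itd s\itd\theta
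\ \le\ \tfrac12c_\eps\,\partial_sq\itd s\itd\theta .
\]
On each ray $\theta=\text{const}$, change to the increasing variable $q$. Integration over
$r^2<q<\eps^2$ and $0\le\theta<2\pi$ gives~\eqref{eq:area}.

For $x\in\tw$ we have $x+K\subset\toe$, and $y\in x+K$ if and only if $x\in y+K$. Fubini's
theorem and~\eqref{eq:area} yield
\[
\int_\tw\Bigl(\frac1{|K|}\int_{x+K}f\Bigr)\itd A(x)
=\frac1{|K|}\int_\toe f(y)\,|\tw\cap(y+K)|\itd y
\le c_\eps\,\frac{\pi(\eps^2-r^2)}{\frac43\pi(\eps^3-r^3)}\int_\toe f .
\]
Let $r\uparrow\eps$. The inner average on the left tends uniformly to $S_\eps f(x)$, and the
fraction on the right tends to $1/(2\eps)$.
\end{proof}

\begin{remark}
For a plane, the lemma holds as an equality with $c_\eps=1$. This is Archimedes' hat-box
theorem: the height of a uniformly distributed point on a sphere of radius $\eps$ is uniform
on $[-\eps,\eps]$. It is essential that $c_\eps\to1$. Averaging over solid balls would give
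the constant $3/2$, which is too weak to identify the limit.
\end{remark}

\subsection{Proof of the convergence theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\begin{equation}\label{eq:m}
m=\inf_{\bs\eta\in C^\infty(\tw;\R^3)}\frac1{|\tw|}\int_\tw W_\tw(e_\tw+\gamma(\bs\eta)).
\end{equation}
We show that $E_\eps/\rho_\eps\to m$, and then that $m$ is the right side of~\eqref{eq:limit}.

\medskip\noindent\emph{Step 1: from the shell to the surface.}
Let $\bu\in C^\infty(\T^3;\R^3)$, and put $M=\veps+e(\bu)$ and $\bs\eta=(S_\eps\bu)|_\tw$.
Differentiation under the integral sign gives $\veps+e(S_\eps\bu)=S_\eps M$. Hence,
by~\eqref{eq:restrict},
\[
e_\tw+\gamma(\bs\eta)=P\,(S_\eps M)\,P .
\]
By~\eqref{eq:square} and Jensen's inequality, at every point of $\tw$,
\[
W_\tw(e_\tw+\gamma(\bs\eta))\ \le\ W(S_\eps M)\ \le\ S_\eps\bigl(W(M)\bigr).
\]
Integrate over $\tw$ and apply Lemma~\ref{lem:hatbox} to $f=W(M)$:
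\[
|\tw|\,m\ \le\ \frac{c_\eps}{2\eps}\int_\toe W(\veps+e(\bu)).
\]
Taking the infimum over $\bu$ and using~\eqref{eq:tube}, we obtain
\begin{equation}\label{eq:lower}
\frac{E_\eps}{\rho_\eps}\ \ge\ \frac{2\eps|\tw|}{c_\eps|\toe|}\,m\ \ge\ (1-C\eps)\,m,
\end{equation}
with $C$ depending only on $\tw$.

\medskip\noindent\emph{Step 2: from the surface to the shell.}
Let $\bs\eta\in C^\infty(\tw;\R^3)$, and extend it by $\bv(x+t\n)=\bs\eta(x)$. On $\tw$, put
$M=\veps+e(\bv)$ and $\bw=-2PM\n-\delta(M)\n$. Define
\[
\bu(x+t\n)=\bs\eta(x)+t\,\bw(x).
\]
Both $t$ and $\bw$ change sign with $\n$, so $\bu$ is a well-defined smooth field on
$\tilde\Omega^{\eps_0}$. It does not depend on $\eps$. On $\tw$, its total strain is
$M':=\veps+e(\bu)=M+\Sym[\bw\n^\top]$, and
\[
PM'P=e_\tw+\gamma(\bs\eta),\qquad
PM'\n=PM\n+\tfrac12P\bw=\bs0,\qquad
\delta(M')=\delta(M)+\bw\cdot\n=0 .
\]
Thus $W(M')=W_\tw(e_\tw+\gamma(\bs\eta))$ on $\tw$, by~\eqref{eq:square}. Using $\bu$
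in~\eqref{eq:cell} and applying~\eqref{eq:tube}, we get
\begin{equation}\label{eq:upper}
\frac{E_\eps}{\rho_\eps}\ \le\ \frac1{|\toe|}\int_\toe W(\veps+e(\bu))
=\frac1{|\tw|}\int_\tw W_\tw(e_\tw+\gamma(\bs\eta))+O(\eps),
\end{equation}
where the implied constant depends on $\bs\eta$. Let $\eps\to0$ and then take the infimum over
$\bs\eta$. This gives $\limsup E_\eps/\rho_\eps\le m$. Together with~\eqref{eq:lower}, it shows
that $E_A$ exists and equals $m$, and proves~\eqref{eq:rate}.

\medskip\noindent\emph{Step 3: the variational equation.}
Give the square integrable tangential tensor fields the inner product
$\int_\tw G:\bs A_\tw:G'$. In this Hilbert space, let $\mathcal R$ be the closure of
$\gamma(C^\infty(\tw;\R^3))$. Smooth fields are dense in $\bs H^1(\tw)$, so $\mathcal R$ is also
the closure of $\gamma(\bs H^1(\tw))$. By the definition of $|\cdot|_\tw$, the map $\gamma$
extends to an isometry of $\dot{\bs V}_\#(\tw)$ onto $\mathcal R$. Equation~\eqref{eq:var} says
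precisely that $\gamma(\bar\bu)$ is the orthogonal projection of $-e_\tw$ onto $\mathcal R$.
Hence $\bar\bu$ exists and is unique, and $\int_\tw W_\tw(e_\tw+\gamma(\bar\bu))$ is the squared
distance from $-e_\tw$ to $\mathcal R$. By~\eqref{eq:m}, this squared distance is $|\tw|\,m$,
which proves~\eqref{eq:limit}.
\end{proof}

\begin{remark}
To see what the spherical mean saves, try Step~1 with the thickness average
$\bs\eta(x)=\frac1{2\eps}\int_{-\eps}^{\eps}\bu(x+t\n)\itd t$. The normal must now be
differentiated, and
\[
\gamma(\bs\eta)=\frac1{2\eps}\int_{-\eps}^{\eps}
\bigl(P\,e(\bu)\,P-t\,\Sym[P\,\nabla\bu\,\bs b]\bigr)\itd t .
\]
The last term contains the full gradient of $\bu$. A Korn inequality with constant
$O(1/\eps)$ only shows that this term is bounded, and a further argument is needed to remove
it in the limit. For $S_\eps\bu$ the term is absent.
\end{remark}

\begin{remark}
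Isotropy serves only to make $W_\tw$ and $\bw$ explicit. For any constant positive definite
$\mathbf C$, set $W_\tw(PMP)=\min_{\bw\in\R^3}W(M+\Sym[\bw\n^\top])$. The minimizer is unique,
smooth in $(M,\n)$ and odd in $\n$. Using it in Step~2 proves Theorem~\ref{thm:main} for
anisotropic base materials. The shape of the periodic cell plays no role either.
\end{remark}

\subsection{The upper bound of ADS and its attainment}\label{sec:upper}

Let $E_M(\tw;\veps)=\frac1{|\tw|}\int_\tw W_\tw(e_\tw)$ be the membrane energy before relaxation.

\begin{theorem}[{\cite[Theorems 2 and 3]{ZL}}]\label{thm:upper}
We have $E_A(\tw;\veps)\le E_M(\tw;\veps)$, with equality exactly when
\begin{equation}\label{eq:cond}
\bigl(2(\lambda_0+\mu)\bs b+4\mu HP\bigr)\veps\n=\bs0
\quad\text{and}\quad
2(\lambda_0HP+\mu\bs b):\veps=0\qquad\text{on }\tw .
\end{equation}
\end{theorem}

\begin{proof}
The inequality is the choice $\bs\eta=\bs0$ in~\eqref{eq:m}. The functional there is convex and
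quadratic, so this choice is optimal if and only if $\int_\tw N:\gamma(\bs\eta)=0$ for all
smooth $\bs\eta$, where $N=\lambda_0(\tr e_\tw)P+2\mu e_\tw$. Integration by parts turns this
into $\Div N=\bs0$. The tangential and normal components of $\Div N$ are the two expressions
in~\eqref{eq:cond} (Appendix~\ref{app:div}).
\end{proof}

\section{The optimal asymptotic bulk modulus of TPMS}\label{sec:tpms}

The asymptotic bulk modulus is $K_A(\tw)=E_A(\tw;\frac13I)$.

\begin{theorem}[{\cite[Theorem 5]{ZL}}]
We have $K_A(\tw)\le\frac49(\lambda_0+\mu)$, with equality exactly when $\tw$ is minimal.
\end{theorem}

\begin{proof}
For $\veps=\frac13I$ we have $e_\tw=\frac13P$, so $E_M=\frac49(\lambda_0+\mu)$. The first
expression in~\eqref{eq:cond} vanishes because $\bs b\n=P\n=\bs0$. The second equals
$\frac43(\lambda_0+\mu)H$. Now apply Theorem~\ref{thm:upper}.
\end{proof}

\begin{remark}
Whenever a smooth field attains the infimum~\eqref{eq:m}, the bounds~\eqref{eq:lower}
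and~\eqref{eq:upper} give $E_\eps/\rho_\eps=E_A+O(\eps)$. For a TPMS under hydrostatic strain,
$\bs\eta=\bs0$ is such a field. Every TPMS shell lattice therefore satisfies
$E_\eps(\tw;\frac13I)/\rho_\eps=\frac49(\lambda_0+\mu)+O(\eps)$.
\end{remark}

\section{Conclusion}

Averaging over inscribed spheres turns any displacement of a shell into a displacement of its
middle surface, and increases the mean energy by a factor of at most $1+O(\eps)$. Together
with the standard test displacement, this proves the convergence theorem for ADS. The only
estimate needed is the area bound~\eqref{eq:area}.

\paragraph{Limitation and future work}
For a general surface and strain, our error bound is one-sided. A rate in the other direction
would require quantitative information on how well smooth fields approximate $\bar\bu$. Like
the theorem itself, the argument concerns shells of constant thickness and says nothing about
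bending energy. If the thickness varies, the inscribed spheres are no longer translates of
one another, and Step~1 would have to be modified.

\begin{thebibliography}{99}

\bibitem{BF1} G.~Bouchitt\'e and I.~Fragal\`a. Homogenization of thin structures by two-scale
method with respect to measures. \emph{SIAM J. Math. Anal.} 32 (2001), 1198--1226.

\bibitem{BF2} G.~Bouchitt\'e and I.~Fragal\`a. Homogenization of elastic thin structures: a
measure-fattening approach. \emph{J. Convex Anal.} 9 (2002), 339--362.

\bibitem{CR} G.~Casti\~neira and \'A.~Rodr\'iguez-Ar\'os. Mathematical justification of a
viscoelastic generalized membrane problem. arXiv:1808.00543, 2018.

\bibitem{CJLP} G.~A. Chechkin, V.~V. Jikov, D.~Lukkassen and A.~L. Piatnitski. On
homogenization of networks and junctions. \emph{Asymptot. Anal.} 30 (2002), 61--80.

\bibitem{Ciarlet} P.~G. Ciarlet. \emph{Mathematical Elasticity, Vol.~III: Theory of Shells}.
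North-Holland, 2000.

\bibitem{CL1} P.~G. Ciarlet and V.~Lods. Asymptotic analysis of linearly elastic shells. I.
Justification of membrane shell equations. \emph{Arch. Rational Mech. Anal.} 136 (1996),
119--161.

\bibitem{CL3} P.~G. Ciarlet and V.~Lods. Asymptotic analysis of linearly elastic shells:
``generalized membrane shells''. \emph{J. Elasticity} 43 (1996), 147--188.

\bibitem{CLM} P.~G. Ciarlet, V.~Lods and B.~Miara. Asymptotic analysis of linearly elastic
shells. II. Justification of flexural shell equations. \emph{Arch. Rational Mech. Anal.} 136
(1996), 163--190.

\bibitem{Giang} T.~H. Giang. Derivation of a linearly elastic elliptic membrane shell theory
in the framework of magnetoelasticity. arXiv:2608.30445, 2026.

\bibitem{LDR} H.~Le Dret and A.~Raoult. The membrane shell model in nonlinear elasticity: a
variational asymptotic derivation. \emph{J. Nonlinear Sci.} 6 (1996), 59--84.

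\bibitem{Piersanti} P.~Piersanti. On the justification of Koiter's model for generalised
membrane shells of the ``first kind'' confined in a half-space. arXiv:2410.16837, 2024.

\bibitem{ZL} D.~Zhang and L.~Liu. Asymptotic analysis and design of linear elastic shell
lattice metamaterials. \emph{ACM Trans. Graph.} 44(4) (2025). arXiv:2506.18910.

\bibitem{ZLheat} D.~Zhang and L.~Liu. Asymptotic analysis and design of shell-based thermal
lattice metamaterials. arXiv:2506.22319, 2025.

\bibitem{Zhikov} V.~V. Zhikov. Homogenization of elasticity problems on singular structures.
\emph{Izv. Math.} 66 (2002), 299--365.

\end{thebibliography}

\appendix

\section{Derivation of the optimality condition}\label{app:div}

This computation is used only in Theorem~\ref{thm:upper}. Let $\bs\tau_1,\bs\tau_2$ be an
orthonormal tangent basis at a point, let $\partial_\alpha$ be the derivative along
$\bs\tau_\alpha$, and set $\Div N=\sum_\alpha(\partial_\alpha N)\bs\tau_\alpha$. Since $N$ is
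symmetric and tangential, $N\bs\eta$ is a tangent field with surface divergence
$\bs\eta\cdot\Div N+N:\gamma(\bs\eta)$. As $\tw$ is closed,
\[
\int_\tw N:\gamma(\bs\eta)=-\int_\tw\bs\eta\cdot\Div N .
\]
We have $\partial_\alpha P=(\bs b\bs\tau_\alpha)\n^\top+\n(\bs b\bs\tau_\alpha)^\top$ and
$\tr e_\tw=P:\veps=\tr\veps-\n\cdot\veps\n$. The product rule gives $\Div P=2H\n$ and
\begin{align*}
\Div\bigl((\tr e_\tw)P\bigr)&=2\bs b\veps\n+2H(P:\veps)\,\n,\\
\Div(P\veps P)&=\bs b\veps\n+(\bs b:\veps)\,\n+2HP\veps\n .
\end{align*}
Multiplying these by $\lambda_0$ and $2\mu$ and adding, we obtain
\[
\Div N=\bigl(2(\lambda_0+\mu)\bs b+4\mu HP\bigr)\veps\n
+\bigl(2(\lambda_0HP+\mu\bs b):\veps\bigr)\n .
\]

\end{document}
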